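# A short proof of non-explosion for the stochastic heat equation with critical noise growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins proved that the stochastic heat equation on the circle, driven by space-time white noise, does not explode when $|\sigma(u)|\le L(1+|u|^{3/2})$. We give a short proof of the full theorem, for solutions of arbitrary sign. It applies one estimate for an exponentially damped stochastic convolution twice. It needs no comparison principle, no auxiliary equation with singular drift, and no doubling times or Borel–Cantelli argument. Regularity of $\sigma$ is used only for local existence and uniqueness.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $W$ be a space-time white noise on $[0,\infty)\times\mathbb T$ with respect to a filtration satisfying the usual conditions. Consider

$$
\partial_t u=\partial_x^2u+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0. \tag{1}
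$$

**Theorem 1** (Salins [13]). *Let $u_0\in C(\mathbb T)$. Let $\sigma:\mathbb R\to\mathbb R$ be locally Lipschitz, with $|\sigma(r)|\le L(1+|r|^{3/2})$ for some $L$ and all $r$. Then (1) has a unique global mild solution.*

### Previous results

Mueller proved non-explosion for growth exponents $\gamma<3/2$, first for nonnegative solutions [9] and then for signed solutions [10]. Krylov [8] gave another proof for nonnegative solutions and $\gamma<3/2$ using $L_p$-theory. Explosion with positive probability was proved by Mueller and Sowers [12] for large $\gamma$, and by Mueller [11] for all $\gamma>3/2$.

Salins [13] settled the critical case. His proof has four parts.

1. The solution is trapped, by Kotelenez's comparison theorem [7], using two auxiliary equations with singular drift $v^{-\alpha}$, $\alpha>3$. A theorem of Mueller [10] shows that their solutions never reach zero.
2. The mass of each auxiliary solution and the quadratic variation of that mass are bounded.
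3. A maximal inequality for stochastic convolutions is proved by factorization.
4. The equation is restarted whenever the supremum norm doubles or halves. The conditional probabilities of doubling are estimated and summed, and the Borel–Cantelli lemma is applied.

This is the simplest earlier proof that I know. The extension to equations with drift [14] follows the same scheme. The extension to higher dimensions [15] keeps part 4, and avoids the singular drift by assuming $\sigma(0)=0$ and $u_0\ge0$. Agresti, Germ and Veraar [1] obtain blow-up criteria in critical spaces through stochastic maximal regularity. They assume polynomial bounds on the local Lipschitz constants, which Theorem 1 does not.

### What is new

We replace parts 1 and 4, which are the long parts, by two direct arguments.

- **In place of part 1**, we subtract from $u$ a strongly damped stochastic convolution carrying the noise that acts where $|u|\le3$. The remainder feels no noise near its zeros. Itô's formula for its $L^1$ norm therefore has no second-order term, and this bounds the mass and the quadratic variation for the signed solution itself.
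- **In place of part 4**, we write the equation with a damping of order $n^2$. One application of Markov's inequality then bounds the probability of reaching height $n$, and the bound tends to zero by dominated convergence.

Since no comparison is used, we also get a more general statement at no cost. Theorem 2 below allows any predictable noise coefficient bounded by $L(1+|u|^{3/2})$.

Several ideas are borrowed. Controlling the mass by a martingale is due to Mueller [9], and exploiting its quadratic variation is the key idea of Salins [13]. Lemma 3 is a damped version of [13, Theorem 1.2] and is proved by the same factorization method [3]. Damping a stochastic convolution to make it small is a familiar device; see for example [2]. Itô's formula for convex approximations of the positive part or the absolute value is applied to differences of solutions in [5, 6]. No result of these papers is assumed below.

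## 2. Setting

Let $G_t$ and $P_t$ be the heat kernel and heat semigroup of $\partial_x^2$ on $\mathbb T$. The symbols $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote norms on $\mathbb T$. We write $Q=(0,\infty)\times\mathbb T$, and $\star$ denotes convolution in space and time. For $\lambda\ge0$ and a bounded predictable field $h$, put

$$
K_\lambda(t,x)=e^{-\lambda t}G_t(x)\mathbf 1_{\{t>0\}},\qquad
Z_\lambda[h](t,x)=\int_0^t\!\!\int_{\mathbb T}K_\lambda(t-s,x-y)\,h(s,y)\,W(ds\,dy).
$$

We have $0\le G_t\le\frac1{2\pi}\sum_{k\in\mathbb Z}e^{-k^2t}\le\frac1{2\pi}\big(1+\sqrt{\pi/t}\,\big)\le t^{-1/2}e^{t/2}$. Hence, for $\lambda\ge1$ and $t>0$,

$$
0\le K_\lambda(t,x)\le t^{-1/2}e^{-\lambda t/2},\qquad \int_{\mathbb T}K_\lambda(t,x)\,dx=e^{-\lambda t}. \tag{2}
$$

We use Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality, the stochastic Fubini theorem, and the following two textbook facts [4, 16].

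**The linear equation.** The field $Z=Z_\lambda[h]$ has a continuous version, which we always use. It solves $dZ=(\partial_x^2Z-\lambda Z)\,dt+h\,dW$, $Z(0)=0$, when tested against smooth functions of $x$. Its values up to a stopping time $\tau$ depend only on $h\mathbf 1_{[0,\tau]}$.

**Local solutions.** For globally Lipschitz $\sigma$, equation (1) has a unique continuous mild solution. By truncation, for locally Lipschitz $\sigma$ it has a unique maximal local mild solution. This is an adapted field $u$, continuous on $[0,\zeta)\times\mathbb T$ for a stopping time $\zeta>0$, such that

$$
\tau_n:=\inf\{t<\zeta:\|u(t)\|_\infty\ge n\}\uparrow\zeta,\qquad
u(t)=P_tu_0+Z_0\big[g\mathbf 1_{[0,\tau_n]}\big](t)\quad\text{for }t\le\tau_n, \tag{3}
$$

where $g=\sigma(u)$. Here and below, $\inf\emptyset=\infty$, $n$ ranges over the integers larger than $\|u_0\|_\infty$, and we set $u=g=0$ for $t\ge\zeta$.

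Theorem 1 thus amounts to the assertion that $\zeta=\infty$ almost surely, and it follows from the next statement.

**Theorem 2.** *Let $u_0\in C(\mathbb T)$. Let $u$ be adapted and continuous on $[0,\zeta)\times\mathbb T$, and suppose that (3) holds for some predictable field $g$ with $|g|\le L(1+|u|^{3/2})$. Then $\zeta=\infty$ almost surely.*

We work under these hypotheses from now on.

## 3. The damped convolution

**Lemma 3.** *There is a universal constant $C$ such that, for every $\lambda\ge1$ and every bounded predictable $h$,*

$$
\mathbb E\sup_Q|Z_\lambda[h]|^8\le C\lambda^{-1/2}\,\mathbb E\iint_Q h^8 .
$$

*Proof.* Let $k_\alpha(t,x)=t^{-\alpha}K_\lambda(t,x)$. By (2), for $r\ge1$,

$$
\|k_\alpha\|_{L^r(Q)}^r\le\int_0^\infty t^{-\alpha r-(r-1)/2}e^{-\lambda t}\,dt .
$$

The power of $t$ is $-69/70$ for $(\alpha,r)=(4/5,\,8/7)$, and $-9/10$ for $(\alpha,r)=(1/5,\,2)$. Therefore

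$$
\|k_{4/5}\|_{L^{8/7}(Q)}^8\le C\lambda^{-1/10},\qquad \|k_{1/5}\|_{L^2(Q)}^8\le C\lambda^{-2/5}.
$$

Put $Y(t,x)=\int_0^t\int_{\mathbb T}k_{1/5}(t-s,x-y)h(s,y)\,W(ds\,dy)$. The semigroup property gives $k_{4/5}\star k_{1/5}=cK_\lambda$, where $c=\int_0^1(1-s)^{-4/5}s^{-1/5}ds$. So $cZ_\lambda[h]=k_{4/5}\star Y$ by stochastic Fubini, and Hölder's inequality gives

$$
\sup_Q|Z_\lambda[h]|^8\le C\lambda^{-1/10}\iint_QY^8 .
$$

By BDG at each point $(t,x)$, followed by Young's convolution inequality,

$$
\mathbb E\iint_QY^8\le C\,\mathbb E\iint_Q\big(k_{1/5}^2\star h^2\big)^4
\le C\|k_{1/5}\|_{L^2(Q)}^8\,\mathbb E\iint_Qh^8\le C\lambda^{-2/5}\,\mathbb E\iint_Qh^8 .
$$

The last two displays prove the lemma. ∎

## 4. Mass and quadratic variation

For $t<\zeta$, define the continuous adapted process

$$
H(t)=\|u(t)\|_1+\int_0^t\!\!\int_{\mathbb T}g^2\,dy\,ds .
$$

**Lemma 4.** *For every $T>0$, the process $H$ is almost surely bounded on $[0,T\wedge\zeta)$.*

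*Proof.* **Step 1: remove the noise near zero.** Write $g=a+b$, where $a=g\mathbf 1_{\{|u|\le3\}}$ and $b=g\mathbf 1_{\{|u|>3\}}$. The field $a$ is bounded by a constant. For $\mu\ge1$, let

$$
z=Z_\mu\big[a\mathbf 1_{[0,T]}\big],\qquad \theta=T\wedge\inf\{t:\|z(t)\|_\infty\ge1\}.
$$

By Lemma 3, $\mathbb P(\theta<T)\le C_{L,T}\,\mu^{-1/2}$, which tends to zero as $\mu\to\infty$. It therefore suffices to fix $\mu$ and show that $H$ is almost surely bounded on $[0,\theta\wedge\zeta)$.

On this interval $|z|\le1$, and $w=u-z$ satisfies, when tested against smooth functions,

$$
dw=(\partial_x^2w+\mu z)\,dt+b\,dW,\qquad w(0)=u_0. \tag{4}
$$

**Step 2: Itô's formula.** Let $A=2\pi(\|u_0\|_\infty+2+\mu T)$. We claim that almost surely, for all $t<\theta\wedge\zeta$,

$$
\|u(t)\|_1\le A+N_t,\qquad\text{where }\ N_t=\int_0^t\!\!\int_{\mathbb T}\operatorname{sgn}(u)\,b\;W(ds\,dy). \tag{5}
$$

Fix a smooth convex function $\phi$ with $\phi(r)=|r|$ for $|r|\ge1$. Then $|\phi'|\le1$ and $|r|\le\phi(r)\le|r|+1$. Let $\eta_\varepsilon$ be a smooth probability density on $\mathbb T$ supported in $[-\varepsilon/2,\varepsilon/2]$. Let $w_\varepsilon$ and $z_\varepsilon$ be the spatial convolutions of $w$ and $z$ with $\eta_\varepsilon$. By (4), for each $x$,

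$$
dw_\varepsilon(t,x)=(\partial_x^2w_\varepsilon+\mu z_\varepsilon)(t,x)\,dt+\int_{\mathbb T}\eta_\varepsilon(x-y)\,b(t,y)\,W(dt\,dy).
$$

Fix $n$ and define the stopping time

$$
S_\varepsilon=\theta\wedge\tau_n\wedge\inf\Big\{t<\zeta:\max_{\operatorname{dist}(y,y')\le\varepsilon}|u(t,y)-u(t,y')|\ge1\Big\}.
$$

Suppose that $t<S_\varepsilon$ and $\eta_\varepsilon(x-y)b(t,y)\ne0$. Then $|u(t,y)|>3$. Also $|w_\varepsilon(t,x)-u(t,y)|\le2$, because $u(t,\cdot)$ oscillates by at most $1$ on the support of $\eta_\varepsilon(x-\cdot)$ and $|z_\varepsilon|\le1$. Consequently

$$
\phi'(w_\varepsilon(t,x))=\operatorname{sgn}u(t,y),\qquad \phi''(w_\varepsilon(t,x))=0 .
$$

Thus the second-order term in the one-dimensional Itô formula vanishes, and up to time $S_\varepsilon$,

$$
d\phi(w_\varepsilon)=\phi'(w_\varepsilon)\,(\partial_x^2w_\varepsilon+\mu z_\varepsilon)\,dt+\int_{\mathbb T}\eta_\varepsilon(x-y)\operatorname{sgn}(u(t,y))\,b(t,y)\,W(dt\,dy).
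$$

Integrate over $x\in\mathbb T$. For the drift, we have

$$
\int_{\mathbb T}\phi'(w_\varepsilon)\,\partial_x^2w_\varepsilon\,dx=-\int_{\mathbb T}\phi''(w_\varepsilon)(\partial_xw_\varepsilon)^2\,dx\le0,\qquad |\phi'(w_\varepsilon)z_\varepsilon|\le1 .
$$

The stochastic term integrates to $dN_t$ by stochastic Fubini, since $\int\eta_\varepsilon=1$. Hence

$$
\|w_\varepsilon(t)\|_1\le2\pi(\|u_0\|_\infty+1+\mu T)+N_t\qquad\text{for }t\le S_\varepsilon .
$$

Each path of $u$ is uniformly continuous on $[0,\theta\wedge\tau_n]\times\mathbb T$, so along that path $S_\varepsilon=\theta\wedge\tau_n$ for all small $\varepsilon$. Let $\varepsilon\to0$ along a sequence, and then let $n\to\infty$. Since $\|u(t)\|_1\le\|w(t)\|_1+2\pi$, we obtain (5).

**Step 3: optional stopping.** For $R>A$, let $\kappa=\inf\{t<\theta\wedge\zeta:A+N_t\ge R\}$. By (5), the random variable $A+N_{\kappa\wedge\theta\wedge\tau_n}$ takes values in $[0,R]$. It equals $R$ on $\{\kappa<\tau_n\}$. Its mean is $A$, because $b$ is bounded up to time $\tau_n$. Markov's inequality and the Itô isometry give

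$$
\mathbb P(\kappa<\tau_n)\le\frac AR,\qquad \mathbb E\int_0^{\kappa\wedge\theta\wedge\tau_n}\!\!\int_{\mathbb T}b^2\,dy\,ds\le R^2 .
$$

Let $n\to\infty$. Outside an event of probability at most $A/R$, we have $\kappa=\infty$ and $\int_0^{\theta\wedge\zeta}\int_{\mathbb T}b^2<\infty$. In that case $\|u(t)\|_1\le R$ for $t<\theta\wedge\zeta$ by (5). Since $g^2=a^2+b^2$ and $a$ is bounded, $H$ is then bounded on $[0,\theta\wedge\zeta)$. Letting $R\to\infty$ completes the proof. ∎

## 5. Proof of Theorem 2

Fix $T,M>0$, and let

$$
\rho=T\wedge\inf\{t<\zeta:H(t)\ge M\},\qquad h_n=g\,\mathbf 1_{[0,\rho\wedge\tau_n]} .
$$

Then

$$
\|u(t)\|_1\le M\quad\text{for }t<\rho,\qquad \int_0^\rho\!\!\int_{\mathbb T}g^2\,dy\,ds\le M. \tag{6}
$$

Let $\lambda\ge1$. Writing the drift as $(\partial_x^2-\lambda)u+\lambda u$ gives

$$
u(t)=e^{-\lambda t}P_tu_0+\lambda(K_\lambda\star u)(t)+Z_\lambda[h_n](t)\qquad\text{for }t\le\rho\wedge\tau_n. \tag{7}
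$$

Indeed, the semigroup property gives $K_0=K_\lambda+\lambda K_\lambda\star K_0$. Inserting this into both terms of the mild equation in (3), and using stochastic Fubini, yields (7).

The first term on the right of (7) is bounded by $\|u_0\|_\infty$. By (2) and (6), the second is bounded by

$$
\lambda M\int_0^\infty s^{-1/2}e^{-\lambda s/2}\,ds=M\sqrt{2\pi\lambda}\le3M\sqrt\lambda .
$$

Take $n\ge\max(9M,\,3\|u_0\|_\infty)$ and choose $\sqrt\lambda=n/(9M)$. Each of these two terms is then at most $n/3$ in absolute value. On the event $\{\tau_n\le\rho\}$ we have $\|u(\tau_n)\|_\infty=n$, so (7) forces $\sup_Q|Z_\lambda[h_n]|\ge n/3$. By Markov's inequality and Lemma 3,

$$
\mathbb P(\zeta\le\rho)\le\mathbb P(\tau_n\le\rho)
\le\frac{CM}{n^9}\,\mathbb E\iint_Qh_n^8
=CM\,\mathbb E\int_0^\rho\!\!\int_{\mathbb T}g^2\,\Big(\frac{h_n}{n^{3/2}}\Big)^6dy\,ds. \tag{8}
$$

The ratio $|h_n|/n^{3/2}$ is at most $2L$, by the growth assumption. This is the only place where the exponent $3/2$ is used. The ratio also tends to zero at every $(\omega,s,y)$, because $|h_n|\le|g|$ and $g$ does not depend on $n$. By (6) and dominated convergence, the right side of (8) tends to zero as $n\to\infty$. Hence $\mathbb P(\zeta\le\rho)=0$.

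If $\zeta\le T$ and $\sup_{t<\zeta}H(t)<M$, then $\rho=T\ge\zeta$. Therefore

$$
\mathbb P\Big(\zeta\le T,\ \sup_{t<\zeta}H(t)<M\Big)=0 .
$$

Letting $M\to\infty$ and applying Lemma 4 gives $\mathbb P(\zeta\le T)=0$. Since $T$ is arbitrary, $\zeta=\infty$ almost surely. This proves Theorem 2, and with it Theorem 1. ∎
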